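\documentclass[12pt, reqno, twoside]{amsart}
\usepackage{amsmath, amsthm, mathrsfs, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ric}{{\mathscr Ric}}
\newcommand{\II}{\mathscr I}
\newcommand{\FF}{\mathscr F}
\newcommand{\BB}{\mathscr B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ancient solutions to the fast diffusion equation]
{The fast diffusion equation on smooth metric measure spaces: ancient solutions and a sharp volume growth threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the volume of a complete smooth metric measure space can grow before the Liouville theorem for the fast diffusion equation breaks down. For every $0<p<1$, and with no assumption on curvature, bounded positive ancient solutions to $\partial_t u=\Delta_f u^p$ are independent of time, provided that $V(r)\le r^{\kappa\log\log r}$ along a sequence $r\to\infty$ for some
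\[
\kappa<\kappa_p=\frac{2p}{1-p+p\log p}.
\]
If also $\Ric_f(g)\ge0$, they are constant. The number $\kappa_p$ is sharp, even in Euclidean space with a convex potential. For a general nondegenerate nonlinear diffusion we prove the same theorem under the growth $r^{o(\log\log r)}$, which is again optimal. The proofs use the entropy of the heat kernel in place of the Bochner formula.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}
\allowdisplaybreaks

\section{Introduction}\label{sec1}

The purpose of this paper is to identify the geometric condition behind the Liouville theorem for fast diffusion on smooth metric measure spaces (SMMS). Such theorems are usually deduced from gradient estimates of Hamilton-Souplet-Zhang type \cite{Ha,SZ}. They then inherit the hypotheses of those estimates: a curvature bound, a finite dimension, and often a restriction on the exponent. We show that for bounded solutions volume growth alone rules out any dependence on time, and we compute the critical growth.

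Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$, let $f$ be a smooth potential and put $d\mu=e^{-f}dv_g$. With $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$, the fast diffusion equation (FDE) on $(M,g,d\mu)$ reads
\begin{equation}\label{FDE}
\partial_t u-\Delta_f u^p=0,\qquad 0<p<1.
\end{equation}
The curvature of the triple is described by the Bakry-\'Emery tensors \cite{BGL}
\[
\Ric_f(g)=\Ric(g)+\nabla\nabla f,\qquad
\Ric_f^m(g)=\Ric_f(g)-\frac{\nabla f\otimes\nabla f}{m-n}.
\]
Write $V(r)$ for the $\mu$-measure of the ball of radius $r$ about a fixed point. The condition $\Ric_f^m(g)\ge0$ gives $V(r)=O(r^m)$, whereas the weaker condition $\Ric_f(g)\ge0$ (the case $m=\infty$) permits exponential growth.

For the heat equation the dimension plays no part, since $\Ric_f(g)\ge0$ already forces bounded ancient solutions to be constant ({\it see} the gradient bounds in \cite{BGL}). For the FDE, gradient estimates were obtained by Lu, Ni, V\'azquez and Villani \cite{LNVV}, Zhu \cite{Zhu}, Xu \cite{Xu}, and Huang and Li \cite{HL}. Our starting point is the work of Taheri and Vahidifar \cite{TV}. They prove Hamilton-Souplet-Zhang estimates, and Liouville theorems under $\Ric_f^m(g)\ge0$, in the ranges
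\[
1-2/m<p<1\qquad\text{and}\qquad \max\big(1/2,\,1-1/\sqrt{m-1}\big)<p<1,
\]
allowing a forcing term and some growth of the solution. Both ranges disappear as $m\to\infty$. Hamilton-type estimates on Riemannian manifolds for all exponents have recently been given by Sun and Yang \cite{SY}. In $\R^n$ the Liouville theorem for bounded solutions also follows from the H\"older theory \cite{DGV}.

Much less is known without curvature bounds or uniform Poincar\'e inequalities. Colding and Minicozzi \cite{CM}, following Lin and Zhang \cite{LZ}, treat the heat equation under polynomial volume growth alone. Their argument differentiates the equation repeatedly in time and so depends on linearity. For nonlinear equations Sun and S\"urig \cite{SS} give Liouville theorems under global integrability assumptions on the solution. We know of no counterpart, for ancient solutions to \eqref{FDE}, of the sharp volume tests for recurrence and stochastic completeness \cite{Gr}.

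The test found here compares the two numbers
\begin{equation}\label{kappa}
\kappa(M)=\liminf_{r\to\infty}\frac{\log V(r)}{\log r\,\log\log r},\qquad
\kappa_p=\frac{2}{\II(1/p)}=\frac{2p}{1-p+p\log p},
\end{equation}
where $\II(K)=K-1-\log K$. The first does not depend on the base point, and it vanishes on every space of polynomial volume growth. Our results are as follows.
\begin{itemize}
\item If $\kappa(M)<\kappa_p$, bounded positive ancient solutions to \eqref{FDE} are stationary (Theorem \ref{main}). If also $\Ric_f(g)\ge0$, they are constant (Theorem \ref{main-ric}).
\item For every $\kappa>\kappa_p$ this fails on a space with $\kappa(M)=\kappa$ and $\Ric_f(g)\ge0$ (Theorem \ref{sharp}).
\item If $\kappa(M)=0$, the Liouville theorem holds for every nondegenerate equation $\partial_tu=\Delta_f\phi(u)$ (Theorem \ref{general}). No positive bound on $\kappa(M)$ has this property.
\end{itemize}

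A heuristic explains \eqref{kappa}. When volume grows like $r^N$ with $N$ large, the position of Brownian motion is an accurate clock: the chance that it is wrong by a factor $K$ is about $e^{-N\II(K)/2}$. Measured by this clock, a front separating the values $1$ and $0$ comes in from infinity with speed $1$. The diffusion that carries the value $1$ has speed $p$. The front survives if this diffusion catches it at only finitely many dyadic scales, that is, if $\int^\infty e^{-N(r)\II(1/p)/2}\,dr/r<\infty$. The borderline is $N(r)=\kappa_p\log\log r$.

The main task is to show that no space of the same volume carries a better clock than this radial model. We bound the cost of accelerating the heat flow by its entropy production (Lemma \ref{accel}). A convexity property (Lemma \ref{profiles}) then shows that nothing is gained by distributing entropy unevenly among scales or among regions of $M$.

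The use of entropy in Liouville theorems comes from the theory of random walks \cite{KV,BDKY}. The calculations in Lemmas \ref{accel} and \ref{stay} are in the tradition of F\"ollmer \cite{Fo} and Donsker and Varadhan \cite{DV}. From the theory of the FDE we borrow the monotonicity of B\'enilan and Crandall \cite{BC} and the integration in time of Herrero and Pierre \cite{HP}.

\medskip\noindent
{\bf Plan of the paper.} The results on the FDE are stated in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} contain the evolution inequalities for the solution and for the heat kernel respectively. These are combined in Section \ref{sec5}. The results on general diffusions are stated in Section \ref{sec6} and proved in Sections \ref{sec7} and \ref{sec8}. The last section also establishes the sharpness of $\kappa_p$.

\medskip\noindent
{\bf Notation.} The metric and potential do not depend on time. We write $q=1/p$, $\BB_R$ for a geodesic ball, and $Q_{R,T}=\BB_R(x_0)\times[t_0-T,t_0]$. Integrals in space are taken with respect to $\mu$. By $B_s$ we denote the diffusion generated by $\Delta_f$. Its law and expectation are $\PP_x$ and $\E_x$, and we drop the subscript when the starting point is $o$. We reserve $t$ for the time variable of the nonlinear equation.

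\section{A Liouville theorem in the range $\kappa(M)<\kappa_p$}\label{sec2}

An ancient solution is a smooth solution on $M\times(-\infty,0]$, and an eternal solution is one on $M\times\R$. A solution is stationary if $\partial_tu\equiv0$.

\begin{theorem}\label{main}
Let $(M,g,d\mu)$ be a complete smooth metric measure space and let $0<p<1$. Assume that
\[
\liminf_{r\to\infty}\frac{\log V(r)}{\log r\,\log\log r}<\frac{2p}{1-p+p\log p}.
\]
Then every bounded positive ancient solution to \eqref{FDE} is stationary. In other words, $u^p$ is a bounded $f$-harmonic function of $x$ alone.
\end{theorem}

\begin{remark}
No positive lower bound on $u$ is assumed, so the equation may be singular. Stationary solutions need not be constant, as the connected sum of two copies of $\R^3$ shows. Some bound from above is necessary, because for $p\le1-2/n$ the Barenblatt solutions in $\R^n$ are ancient \cite{Va}.
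\end{remark}

Curvature is needed only to dispose of the harmonic functions. We then also obtain a local gradient estimate in qualitative form.

\begin{theorem}\label{main-ric}
Under the assumptions of Theorem $\ref{main}$, suppose that $\Ric_f(g)\ge0$. Then every bounded positive ancient solution to \eqref{FDE} is constant. Moreover, given $x_0\in M$ and $0<\delta<1$, there are numbers $\epsilon(R)\to0$ $(R\to\infty)$ such that every solution in $Q_{R,R^2}$ with $\delta\le u\le1$ satisfies
\begin{equation}\label{local}
|\nabla u|(x_0,t_0)+|\partial_tu|(x_0,t_0)\le\epsilon(R).
\end{equation}
\end{theorem}

The constant $\kappa_p$ cannot be increased in either statement.

\begin{theorem}\label{sharp}
Let $n\ge2$, $0<p<1$ and $\kappa>\kappa_p$. There is a smooth convex potential $f$ on Euclidean $\R^n$, so that $\Ric_f(g)\ge0$, with
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac{\log V(r)}{\log r\,\log\log r}=\kappa,
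\end{equation}
for which \eqref{FDE} has a non-stationary eternal solution lying between two positive constants. Such a solution also exists on a complete Riemannian manifold $\R\times\mathbb S^{n-1}$ satisfying \eqref{growth} with $f\equiv0$.
\end{theorem}

\begin{remark}
In particular the estimates of \cite{TV} have no counterpart for $m=\infty$, for any $p<1$, even when the volume growth is only slightly faster than polynomial. We do not decide the borderline case $\kappa(M)=\kappa_p$.
\end{remark}

\section{Evolution inequalities ${\bf I}$: $\mathscr L=\partial_s+\Delta_f$ acting on $w=u^p$}\label{sec3}

In this section $M$ is stochastically complete, $u$ is a bounded positive ancient solution to \eqref{FDE}, and $w=u^p$. Thus
\begin{equation}\label{weq}
\Delta_fw=\partial_tu=qu^{1-p}\partial_tw.
\end{equation}
We use It\^o's formula in the following form. If $F(x,s)$ is smooth and bounded and $\mathscr LF\ge0$, then
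\begin{equation}\label{ito}
\E\int_0^L\mathscr LF(B_s,s)\,ds\le\E F(B_L,L)-F(o,0).
\end{equation}
The first lemma combines \cite{BC} with a comparison argument as in \cite{HP,GIM}.

\begin{lemma}\label{mono}
We have $\partial_tu\le0$. If $\bar u=\lim_{t\to-\infty}u(\cdot,t)$, then $\bar w=\bar u^p$ is $f$-harmonic.
\end{lemma}

\begin{proof}
Let $v$ be a bounded positive solution on $M\times[t_0,t_1]$ with $v\le u$ at time $t_0$. Kato's inequality gives $\partial_t(v-u)_+\le\Delta_f(v^p-u^p)_+$. Hence the bounded locally Lipschitz function $Z=\int_{t_0}^{t_1}(t_1-t)(v^p-u^p)_+\,dt$ satisfies weakly
\[
\Delta_fZ\ge\int_{t_0}^{t_1}(v-u)_+\,dt\ge\int_{t_0}^{t_1}(v^p-u^p)_+^q\,dt\ge cZ^q.
\]
It follows that $\sup Z\ge c\int_0^L(\E_xZ(B_s))^q\,ds\ge cLZ(x)^q$ for all $L$ and $x$. So $Z\equiv0$ and $v\le u$.

Apply this to $v=\alpha^{-1/(1-p)}u(x,t_0+\alpha(t-t_0))$ with $\alpha>1$. Letting $\alpha\searrow1$ gives $(1-p)(t-t_0)\partial_tu\le u$, and letting $t_0\to-\infty$ gives $\partial_tu\le0$. By \eqref{weq}, $\bar w$ is an increasing limit of $f$-superharmonic functions. It is $f$-harmonic because $\Delta_f\int_{t-1}^tw=u(\cdot,t)-u(\cdot,t-1)\to0$ boundedly as $t\to-\infty$.
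\end{proof}

As $\bar w(B_s)$ and $w(B_s,0)$ are bounded supermartingales, the limits
\[
U_+=\lim_{s\to\infty}\bar u(B_s),\qquad U_-=\lim_{s\to\infty}u(B_s,0)
\]
exist almost surely, and $0\le U_-\le U_+$. They play the role of the states on the two sides of a front. Part $(iii)$ below takes the place of the Rankine-Hugoniot condition.

\begin{lemma}\label{states}
The following hold.
\begin{itemize}
\item[$(i)$] If $u$ is not stationary, then $\PP_x(U_-<U_+)>0$ for some $x$.
\item[$(ii)$] With $b_0=2q\sup u^{1-p}$, we have $\bar u(B_s)-u(B_s,-b_0s)\to0$ in probability as $s\to\infty$.
\item[$(iii)$] For every $T>0$,
\begin{equation}\label{RH}
\E\int_0^\infty[u(B_s,-T)-u(B_s,0)]\,ds\le T\,\E(U_+^p-U_-^p).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The function $H=\bar w-w\ge0$ is $f$-subharmonic in $x$ and non-decreasing in $t$. Therefore $H(x,t)\le H(x,0)\le\E_x(U_+^p-U_-^p)$, which gives $(i)$.

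Put $b=b_0/2$. By \eqref{weq}, for any $t_0\le0$,
\[
\mathscr L[H(x,t_0-bs)]=(b-qu^{1-p})\partial_tw\le0.
\]
Taking $t_0=-bL$ gives $\E H(B_L,-b_0L)\le H(o,-bL)\to0$, which is $(ii)$.

For $(iii)$ let $\Psi=\int_{-T}^0H\,dt$. Then $0\le\Psi\le TH(\cdot,0)$ and $\Delta_f\Psi=u(\cdot,-T)-u(\cdot,0)\ge0$. Apply \eqref{ito} to $\Psi$ and let $L\to\infty$.
\end{proof}

The next lemma says that the slow diffusion meets the front with a probability that is summable over scales.

\begin{lemma}\label{rare}
Let $\eps>0$ and $b_2>b_1=q(1+3\eps)$. For $s>0$ put
\[
D_s=\{x:\ \bar u(x)\le1+\eps,\ \ u(x,-b_1s)\le1-3\eps,\ \ u(x,-b_2s)\ge1-2\eps\}.
\]
Then $\int_0^\infty\PP(B_s\in D_s)\,ds/s<\infty$.
\end{lemma}

\begin{proof}
We may assume $\eps<1/3$. Let $0\le\chi\le1$ be a smooth function of $\bar w$, equal to $1$ where $\bar u\le1+\eps$ and to $0$ where $\bar u\ge1+2\eps$. For $b\ge b_1$ set $W(x,s)=w(x,-bs)$. On the support of $\chi$ we have $u^{1-p}\le1+2\eps$, so there
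\[
\mathscr LW=(b-qu^{1-p})|\partial_tw|\ge q\eps|\partial_tw|.
\]
Since $\Delta_f\bar w=0$, we also have $|\nabla\chi|^2+|\Delta_f\chi^2|\le C|\nabla\bar w|^2$. Hence
\begin{align*}
\mathscr L[\chi^2e^W]&=e^W\left[\chi^2\mathscr LW+\chi^2|\nabla W|^2+4\chi\langle\nabla\chi,\nabla W\rangle+\Delta_f\chi^2\right]\\
&\ge q\eps\chi^2|\partial_tw|-2C_1|\nabla\bar w|^2,
\end{align*}
with $C_1$ independent of $b$. Applying \eqref{ito} to $\chi^2e^W+C_1\bar w^2$ gives
\[
\E\int_0^\infty\chi^2(B_s)\,|\partial_tw|(B_s,-bs)\,ds\le C.
\]
Integrate this over $b_1\le b\le b_2$. As $\partial_tw\le0$, the result is
\[
\int_0^\infty\E\big(\chi^2(B_s)[w(B_s,-b_2s)-w(B_s,-b_1s)]\big)\frac{ds}{s}\le C(b_2-b_1).
\]
On $D_s$ the quantity under the expectation is at least $(1-2\eps)^p-(1-3\eps)^p>0$.
\end{proof}

\section{Evolution inequalities ${\bf II}$: The entropy cost of accelerating the heat flow}\label{sec4}

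Here $\Omega\supset\BB_1(o)$ is a connected precompact domain with smooth, possibly empty, boundary. Let $P_s$ be the Neumann semigroup of $\Delta_f$ in $\Omega$. Let $X_s$ be the reflected diffusion started at $o$ and $\rho_s$ its density. Its Fisher information is
\[
\FF(s)=\int_\Omega\rho_s|\nabla\log\rho_s|^2.
\]

\begin{lemma}\label{fisher}
For $s_0>0$ we have $\int_{s_0}^\infty\FF(s)\,ds\le\log\mu(\Omega)+C$, where $C$ depends on $s_0$ and $\BB_1(o)$ but not on $\Omega$.
\end{lemma}

\begin{proof}
The derivative of $\int_\Omega\rho_s\log\rho_s$ is $-\FF(s)$. By Jensen's inequality,
\[
-\log\mu(\Omega)\le\int_\Omega\rho_s\log\rho_s\le\log\int_\Omega\rho_s^2=\log\rho_{2s}(o).
\]
Since $\rho_s$ has mass one, the local mean value inequality for the heat equation in $\BB_1(o)$ bounds $\rho_{2s_0}(o)$ independently of $\Omega$.
\end{proof}

By a {\it profile} we mean a piecewise continuous function $\lambda:[0,1]\to[\lambda_0,1]$, with $\lambda_0>0$, that equals $1$ near $0$. It prescribes the factor by which each part of a time interval is shortened. Its {\it speed} is $K=1/\int_0^1\lambda\ge1$ and its {\it weight} is $\omega=(1-\lambda)^2/(4\lambda)$. For $s>0$ put
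\[
\mathscr C_s[\omega]=\int_0^s\omega(\tau/s)\,|\nabla\log\rho_\tau|^2(X_\tau)\,d\tau.
\]

\begin{lemma}\label{accel}
For every profile, every Borel set $A\subset\Omega$ of positive measure, $s>0$ and $0<\eps<1$,
\[
\PP(X_s\in A)\log\frac1{\PP(X_{s/K}\in A)}\le(1+\eps)\,\E\big(\mathscr C_s[\omega]\,;\,X_s\in A\big)+\frac1{\eps\lambda_0}.
\]
\end{lemma}

\begin{proof}
Let $\psi=\eta+(1-\eta){\bf 1}_A$ with $0<\eta<1$. For $0\le\tau\le s$ set
\[
h=P_{s-\tau}\psi,\qquad \ell=\log P_{\sigma(\tau)}\psi,\qquad \sigma(\tau)=\int_\tau^s\lambda(\tau'/s)\,d\tau'.
\]
Then $\partial_\tau(\rho h)=h\Delta_f\rho-\rho\Delta_fh$ and $\partial_\tau\ell=-\lambda(\Delta_f\ell+|\nabla\ell|^2)$, where $\rho=\rho_\tau$ and $\lambda=\lambda(\tau/s)$. Integrating by parts with the Neumann condition gives
\begin{align*}
\frac d{d\tau}\int_\Omega\rho h\ell
&=\int_\Omega\rho h\left[\langle(1+\lambda)\nabla\log h-(1-\lambda)\nabla\log\rho,\nabla\ell\rangle-\lambda|\nabla\ell|^2\right]\\
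&\le\int_\Omega\frac{\rho h}{4\lambda}\,|(1+\lambda)\nabla\log h-(1-\lambda)\nabla\log\rho|^2\\
&\le(1+\eps)\,\omega(\tau/s)\int_\Omega\rho h|\nabla\log\rho|^2+\frac2{\eps\lambda_0}\int_\Omega\rho\frac{|\nabla h|^2}h.
\end{align*}
The last integral is the derivative of $\int_\Omega\rho h\log h$, which lies in $[-1/e,0]$. Now integrate over $0<\tau<s$. Using $\sigma(0)=s/K$ and the Markov property we obtain
\[
\E(\psi\log\psi)(X_s)-P_s\psi(o)\log P_{s/K}\psi(o)\le(1+\eps)\,\E\big(\mathscr C_s[\omega]\psi(X_s)\big)+\frac1{\eps\lambda_0}.
\]
Since $\E\,\mathscr C_s[\omega]<\infty$, we may let $\eta\searrow0$.
\end{proof}

The entropy production $\mathscr C_s$ varies from point to point and from scale to scale, so the speed has to be adapted to it. We use a family of profiles whose weights are all proportional.

\begin{lemma}\label{profiles}
Let $K_0>q$. There is a weight $\omega$ with
\begin{equation}\label{weight}
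\int_0^1\omega(y)\frac{dy}y\le\II(K_0),
\end{equation}
and for each $\xi>0$ a profile with weight $\omega/\xi$, whose speed $K(\xi)$ is a convex, strictly decreasing function of $\xi$ with $K(1)>q$.
\end{lemma}

\begin{proof}
Consider $\lambda(y)=[1+4K_0(K_0-1)y]^{-1/2}$. The substitution $K_0y=z+(K_0-1)z^2$, $0\le z\le1$, gives $1/\lambda=1+2(K_0-1)z$ and $K_0\lambda\,dy=dz$. Therefore
\[
\int_0^1\lambda\,dy=\frac1{K_0},\qquad
\int_0^1\frac{(1-\lambda)^2}{4\lambda}\frac{dy}y=\int_0^1\frac{(K_0-1)^2z\,dz}{1+(K_0-1)z}=\II(K_0).
\]
Redefine $\lambda$ to be $1$ on an interval $[0,y_0]$ so short that $\int_0^1\lambda<1/q$ still holds, and let $\omega$ be the resulting weight. Put $\lambda_\xi=1$ where $\omega=0$, and elsewhere
\[
\lambda_\xi=1-\frac2{1+\sqrt{1+\xi/\omega}}.
\]
This is a profile with weight $\omega/\xi$, and $\lambda_1=\lambda$. Where $\omega>0$ it is concave and strictly increasing in $\xi$. So $1/K(\xi)=\int_0^1\lambda_\xi$ is positive, concave and strictly increasing, and its reciprocal is convex.
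\end{proof}

\section{Localisation in geodesic balls and proof of Theorems \ref{main} and \ref{main-ric}}\label{sec5}

The volume hypothesis is available only along a sequence of radii. The next lemma allows us to work inside the corresponding balls.

\begin{lemma}\label{loc}
Let $\kappa(M)<\kappa<\infty$ and $o\in M$. For a sequence $S\to\infty$ there are radii $R\ge\sqrt S$ and domains $\Omega\supset\overline{\BB_{2R}(o)}$, as in Section $\ref{sec4}$, such that
\begin{equation}\label{loc-eq}
\log\mu(\Omega)\le\frac\kappa2\log S\,\log\log S,\qquad
\PP\big(B\text{ leaves }\BB_R(o)\text{ by time }S\big)\le\frac1S.
\end{equation}
In particular $M$ is stochastically complete.
\end{lemma}

\begin{proof}
Take $\kappa(M)<\kappa'<\kappa$ and $R\to\infty$ with $\log V(4R)\le\kappa'\log R\log\log R$, the balls being centred at $o$. Choose $\Omega\subset\BB_{4R}$ and put $S=R^2/(\log R)^4$. The first inequality holds for large $R$.

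Let $\varsigma$ be the exit time from $\BB_R$. The function $v(x)=\E_xe^{-\varsigma/S}$ satisfies $0\le v\le1$ and $\Delta_fv=v/S$ in $\BB_R$. Hence $\int\zeta^2v^2\le S\int v^2|\nabla\zeta|^2$ for Lipschitz $\zeta$ with compact support in $\BB_R$. Take
\[
\zeta=\big(e^{-d(o,\cdot)/(2\sqrt S)}-\eta\big)_+,\qquad \eta=e^{-R/(4\sqrt S)}=e^{-(\log R)^2/4}.
\]
Then $S|\nabla\zeta|^2\le(\zeta^2+\eta^2)/2$, so $\int\zeta^2v^2\le\eta^2V(R)$. As $v$ is $f$-subharmonic and $\zeta\ge1/2$ on $\BB_1$, this gives $v(o)\le C\eta V(R)^{1/2}$. Finally $\PP(\varsigma\le S)\le e\,v(o)\le1/S$ for large $R$.
\end{proof}

The processes $B$ and $X$ can be taken to agree until they leave $\BB_R$. Therefore, for all Borel sets $A$,
\begin{equation}\label{couple}
|\PP(X_s\in A)-\PP(B_s\in A)|\le1/S,\qquad s\le S.
\end{equation}

We now prove Theorem \ref{main}. Suppose that $u$ is not stationary.

\medskip\noindent{\bf Step 1: Normalisation.}
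By Lemma \ref{states}$(i)$, for some starting point the support of the law of $(U_+,U_-)$ contains a point off the diagonal. Equation \eqref{FDE} is invariant under $u\mapsto\alpha u(x,\alpha^{p-1}t)$, so we may take this point to be $(1,\theta)$ with $0\le\theta<1$. In particular $\sup u\ge1$.

Choose $\kappa>\kappa(M)$ and $K_0>q$ with $\kappa\II(K_0)<2$. This is possible precisely because $\kappa(M)<\kappa_p$. Take $\omega$ and $K(\xi)$ from Lemma \ref{profiles} and write $K_*=K(1)>q$. By convexity there is $k>0$ with
\begin{equation}\label{tangent}
K(\xi)\ge K_*+k-k\xi,\qquad\xi>0.
\end{equation}

Let $0<\eps<(1-\theta)/8$. The event $E=\{|U_+-1|<\eps,\ |U_--\theta|<\eps\}$ is invariant under time shifts and has positive probability. Since $\PP_{B_s}(E)\to{\bf 1}_E$ almost surely, we can choose $o$ with $\PP_o(E)>1-\eps$. Put
\[
G_s=\{x:\ |\bar u(x)-1|<\eps,\ \ |u(x,0)-\theta|<\eps,\ \ u(x,-b_0s)\ge1-2\eps\}.
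\]
Lemma \ref{states}$(ii)$ gives
\begin{equation}\label{good}
\liminf_{s\to\infty}\PP(B_s\in G_s)\ge1-\eps.
\end{equation}

Take $S$ and $\Omega$ from Lemma \ref{loc}, and denote the average over scales by
\[
\langle\!\langle F\rangle\!\rangle=\frac1{\log S}\int_1^SF(s)\frac{ds}s.
\]
Below, $o(1)$ refers to $S\to\infty$ with $\eps$ fixed. The constants $C$ are independent of $S$ and $\eps$, and the constants $C_\eps$ are independent of $S$. For $x\in\Omega$ set
\[
Z_s(x)=\frac{\E(\mathscr C_s[\omega]\mid X_s=x)}{\log\log S}.
\]
Recall that $\omega=0$ on $[0,y_0]$. Fubini's theorem, \eqref{weight}, Lemma \ref{fisher} and \eqref{loc-eq} give, for large $S$,
\begin{equation}\label{meanZ}
\langle\!\langle\E Z_s(X_s)\rangle\!\rangle\le\frac{\II(K_0)}{\log S\log\log S}\int_{y_0}^S\FF(\tau)\,d\tau\le\frac\kappa2\II(K_0)+o(1)\le1.
\end{equation}

\medskip\noindent{\bf Step 2: The exceptional sets.}
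Let $\Xi$ be the finite set of positive multiples of $\eps$ not exceeding $1+K_*/k$. Let $b_1=q(1+3\eps)$, so that $b_1<b_0$. For $\xi\in\Xi$ define
\[
A_{s,\xi}=\{x\in\Omega\cap G_s:\ Z_s(x)\le(1-3\eps)\xi,\ \ u(x,-b_1s/K(\xi))\le1-3\eps\}.
\]
We claim that
\begin{equation}\label{except}
\langle\!\langle\PP(X_s\in A_{s,\xi})\rangle\!\rangle=o(1).
\end{equation}

Write $K=K(\xi)$. In the notation of Lemma \ref{rare}, with $b_2=b_0K$, we have $A_{s,\xi}\subset D_{s/K}$. That lemma and \eqref{couple} give
\[
\langle\!\langle\PP(X_{s/K}\in A_{s,\xi})\rangle\!\rangle\le C_\eps/\log S.
\]
Hence $\PP(X_{s/K}\in A_{s,\xi})\le(\log S)^{\eps-1}$, except on a set of scales $s$ of proportion $o(1)$. At the remaining scales apply Lemma \ref{accel} to the profile with weight $\omega/\xi$, and divide by $\log\log S$. By the definition of $A_{s,\xi}$ this gives
\[
(1-\eps)\,\PP(X_s\in A_{s,\xi})\le(1+\eps)(1-3\eps)\,\PP(X_s\in A_{s,\xi})+\frac{C_\eps}{\log\log S}.
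\]
As $(1+\eps)(1-3\eps)\le1-2\eps$, the claim follows.

\medskip\noindent{\bf Step 3: A lower bound on the mean speed.}
For $x\in\Omega$ let $\xi_s(x)$ be the least positive multiple of $\eps$ with $Z_s(x)\le(1-3\eps)\xi_s(x)$. Thus $\xi_s\le Z_s/(1-3\eps)+\eps$. Let $G_s'=(\Omega\cap G_s)\setminus\bigcup_{\xi\in\Xi}A_{s,\xi}$ and define
\[
\mathsf K_s(x)=\begin{cases}K(\xi_s(x))&\text{if }x\in G_s'\text{ and }\xi_s(x)\in\Xi,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{tangent} and the choice of $\Xi$, we have $\mathsf K_s\ge(K_*+k){\bf 1}_{G_s'}-k\xi_s$ throughout $\Omega$. Also $\mathsf K_s\le K(\eps)$. Hence \eqref{couple}, \eqref{good}, \eqref{meanZ} and \eqref{except} give
\begin{equation}\label{lower}
\langle\!\langle\E\,\mathsf K_s(B_s)\rangle\!\rangle\ge K_*-C\eps-o(1).
\end{equation}

\medskip\noindent{\bf Step 4: An upper bound on the mean speed.}
Suppose $\mathsf K_s(x)>0$. Then $x\notin A_{s,\xi_s(x)}$, so $u(x,-b_1s/\mathsf K_s(x))>1-3\eps$. By monotonicity in time,
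\begin{equation}\label{jump}
u(x,-T)-u(x,0)\ge1-\theta-4\eps\qquad\text{for }T\ge b_1s/\mathsf K_s(x).
\end{equation}
On $E$ we have $U_+^p\le1+\eps$ and $U_-^p\ge U_-\ge\theta-\eps$. Thus $\E(U_+^p-U_-^p)\le1-\theta+C\eps$.

Multiply \eqref{RH} by $T^{-2}$ and integrate over $b_1/K(\eps)\le T\le b_1S$. For $1\le s\le S$ this interval contains the threshold in \eqref{jump}. As the integrand in \eqref{RH} is non-negative, we obtain
\[
(1-\theta-4\eps)\,\E\int_1^S\left[\frac{\mathsf K_s(B_s)}{b_1s}-\frac1{b_1S}\right]ds\le(1-\theta+C\eps)\log\big(K(\eps)S\big).
\]
Dividing by $\log S$ gives
\begin{equation}\label{upper}
\langle\!\langle\E\,\mathsf K_s(B_s)\rangle\!\rangle\le q+C\eps+o(1).
\end{equation}
Compare \eqref{lower} with \eqref{upper}, let $S\to\infty$ and then $\eps\to0$. The outcome is $K_*\le q$, a contradiction. This proves Theorem \ref{main}. \hfill$\square$

\begin{proof}[Proof of Theorem $\ref{main-ric}$]
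Bounded $f$-harmonic functions are constant when $\Ric_f(g)\ge0$ \cite{Br}, which gives the first assertion. Suppose that \eqref{local} fails along a sequence $R\to\infty$. The equation is uniformly parabolic for $\delta\le u\le1$. By interior estimates, a subsequence of the offending solutions, translated in time, converges locally smoothly to a non-constant ancient solution with values in $[\delta,1]$. This contradicts the first assertion.
\end{proof}

\section{A Liouville theorem for $\partial_tu=\Delta_f\phi(u)$ in the range $\kappa(M)=0$}\label{sec6}

The proof above used the homogeneity of \eqref{FDE} through Lemma \ref{mono}. The scale $r^{\log\log r}$, however, is common to all nondegenerate nonlinear diffusions. Let $\phi$ be smooth on a compact interval $J=[u_-,u_+]$, with $\phi'>0$, and consider
\begin{equation}\label{filt}
\partial_tu-\Delta_f\phi(u)=0.
\end{equation}
No convexity of $\phi$ and no sign of $u$ is assumed in the first result.

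\begin{theorem}\label{general}
Let $(M,g,d\mu)$ be a complete smooth metric measure space with $\kappa(M)=0$. Then every ancient solution to \eqref{filt} with values in $J$ is stationary.
\end{theorem}

\begin{theorem}\label{general-sharp}
Assume $\phi''<0$ on $J$ and let $c=[\phi(u_+)-\phi(u_-)]/(u_+-u_-)$. Suppose that
\begin{equation}\label{cond}
\kappa\,\II\big(c/\phi'(u_+)\big)>2,\qquad\kappa\,\II\big(c/\phi'(u_-)\big)>2.
\end{equation}
Then there are spaces of both kinds described in Theorem $\ref{sharp}$, satisfying \eqref{growth}, on which \eqref{filt} has a non-stationary eternal solution with values in $J$.
\end{theorem}

\begin{remark}
Convex nonlinearities reduce to concave ones through $u\mapsto-u$. So, after shrinking $J$, Theorem \ref{general-sharp} applies with some finite $\kappa$ to every $\phi$ that is not affine. Also $\kappa_p\to0$ as $p\to0$. Hence Theorem \ref{sharp} shows that the hypothesis $\kappa(M)=0$ in Theorem \ref{general} cannot be replaced by any positive bound independent of $\phi$.
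\end{remark}

\section{Ancient solutions to $\partial_tu=\Delta_f\phi(u)$ ${\bf I}$: Proof of Theorem \ref{general}}\label{sec7}

Write $w=\phi(u)$. Given $t_0$, define a clock $\mathsf A_s$ and a process $\mathsf N_s$ by
\begin{equation}\label{mart}
\frac{d\mathsf A_s}{ds}=\frac1{\phi'(u(B_s,t_0-\mathsf A_s))},\quad\mathsf A_0=0,\qquad\mathsf N_s=w(B_s,t_0-\mathsf A_s).
\end{equation}
Since $\partial_tw=\phi'(u)\Delta_fw$, It\^o's formula shows that $\mathsf N$ is a bounded martingale. We shall prove that its limit does not depend on $t_0$. For this we need a lower bound on the probability of staying in an open set.

\begin{lemma}\label{stay}
Let $D\subset M$ be open and let $\Pi(x,s)$ be the probability that $B$, started at $x$, stays in $D$ up to time $s$. For Lipschitz $\zeta$ with compact support in $D$,
\[
\int\zeta^2\log\frac1{\Pi(\cdot,s)}\le s\int|\nabla\zeta|^2.
\]
\end{lemma}

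\begin{proof}
The function $\Pi$ is a positive solution to the heat equation in $D$ with initial value $1$. Hence
\[
\frac d{ds}\int\zeta^2\log\Pi=\int\left[\zeta^2|\nabla\log\Pi|^2-2\zeta\langle\nabla\zeta,\nabla\log\Pi\rangle\right]\ge-\int|\nabla\zeta|^2.\qedhere
\]
\end{proof}

Rescale time so that $1\le1/\phi'\le\Lambda$. Fix $o\in M$ and $t_0,t_0'\le0$. Let $\mathsf N$, $\mathsf N'$ be the corresponding martingales, driven by the same $B$. Fix $\delta,\kappa>0$ and take $S$, $R$, $\Omega$ from Lemma \ref{loc}. The constants below do not depend on $S$ or $\kappa$.

Orthogonality of martingale increments gives $\int_0^\infty\E(\mathsf N_{3\Lambda T}-\mathsf N_T)^2\,dT/T\le C$, and likewise for $\mathsf N'$. By this, Lemma \ref{fisher} and Markov's inequality, for large $S$ there is $T\in[\sqrt S,S]$ with
\begin{equation}\label{scale}
\begin{gathered}
T\FF(T)\le C\kappa\log\log S,\\
\E(\mathsf N_{3\Lambda T}-\mathsf N_T)^2+\E(\mathsf N'_{3\Lambda T}-\mathsf N'_T)^2\le C/\log S.
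\end{gathered}
\end{equation}

Let $\psi$ be $\sqrt{\rho_T}$ multiplied by the cut-off $\min\{1,(2-d(o,\cdot)/R)_+\}$. Then $\int\psi^2\le1$ and $T\int|\nabla\psi|^2\le C(1+T\FF(T))$. If $\Phi'=\phi$, equation \eqref{filt} gives
\[
\frac d{dt}\int\psi^2\Phi(u)\le-\frac12\int\psi^2|\nabla w|^2+C\int|\nabla\psi|^2.
\]
So there is $t_*\in[-3\Lambda T,-2\Lambda T]$ such that $w_*=w(\cdot,t_*)$ satisfies
\[
T\int\psi^2|\nabla w_*|^2\le C(1+T\FF(T)).
\]

Put
\[
\Pi_*(x)=\PP_x\big(|w_*(B_s)-w_*(x)|<\delta\text{ for all }s\le3\Lambda T\big).
\]
Choose finitely many smooth functions $\chi_l$, compactly supported in open intervals $J_l$ of length $\delta$, with $\sum\chi_l^2=1$ on $\phi(J)$. On $D=\{w_*\in J_l\}$ we have $\Pi_*\ge\Pi(\cdot,3\Lambda T)$. Apply Lemma \ref{stay} with $\zeta=\psi\chi_l(w_*)$ and sum over $l$. This gives
\[
\int\psi^2\log(1/\Pi_*)\le C_\delta(1+\kappa\log\log S).
\]
Since $\psi^2=\rho_T$ on $\BB_R$, Markov's inequality and \eqref{loc-eq} yield
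\begin{equation}\label{smallball}
\PP\big(\Pi_*(B_T)<(\log S)^{-1/2}\big)\le C_\delta\kappa+o(1).
\end{equation}

For large $S$ the time $t_0-\mathsf A_s$ reaches $t_*$ at some $s\in[T,3\Lambda T]$, and at that moment $\mathsf N_s=w_*(B_s)$. Suppose that $|\mathsf N_T-w_*(B_T)|>2\delta$, and that $w_*(B)$ stays within $\delta$ of $w_*(B_T)$ during $[T,3\Lambda T]$. Then $|\mathsf N_s-\mathsf N_T|>\delta$. By the Markov property at time $T$, Doob's inequality and \eqref{scale},
\[
\E\big(\Pi_*(B_T)\,;\,|\mathsf N_T-w_*(B_T)|>2\delta\big)\le C_\delta/\log S.
\]
Together with \eqref{smallball} this gives $\PP(|\mathsf N_T-w_*(B_T)|>2\delta)\le C_\delta\kappa+o(1)$.

The same bound holds for $\mathsf N'$, with the same $w_*$. Hence
\[
\PP(|\mathsf N_T-\mathsf N_T'|>4\delta)\le C_\delta\kappa+o(1).
\]
Letting $S\to\infty$, then $\kappa\to0$ and then $\delta\to0$ shows that $\mathsf N_\infty=\mathsf N'_\infty$ almost surely. Taking expectations gives $w(o,t_0)=w(o,t_0')$. \hfill$\square$

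\section{Ancient solutions to $\partial_tu=\Delta_f\phi(u)$ ${\bf II}$: Proof of Theorems \ref{general-sharp} and \ref{sharp}}\label{sec8}

The solution will be a viscous shock arriving from infinity. Let $\nu$ be a smooth positive non-increasing function on $\R$, constant near $-\infty$ and equal to $\kappa(\log\log x)/x$ for large $x$. Then $f_1(x)=-\int_0^x\nu$ is convex. Consider the two complete spaces
\begin{itemize}
\item Euclidean $\R\times\R^{n-1}$ with the potential $f(x,x')=f_1(x)+|x'|^2$,
\item $\R\times\mathbb S^{n-1}$ with the metric $dx^2+e^{-2f_1(x)/(n-1)}g_{\mathbb S^{n-1}}$ and $f\equiv0$.
\end{itemize}
Both satisfy \eqref{growth}. On both, $\Delta_f$ acts on functions of $x$ as $\partial_x^2+\nu\partial_x$, so it suffices to work on the line.

We use the coordinate $y\in\R$ defined by $y(0)=0$ and $y'(x)=e^{f_1(x)}\int_{-\infty}^xe^{-f_1}$. It satisfies $y''+\nu y'=1$, and so
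\[
\Delta_f=a(y)\partial_y^2+\partial_y,\qquad a=(y')^2.
\]
As $(1/\nu)'\to0$, l'H\^opital's rule gives $\nu y'\to1$ at $+\infty$. Hence $y\sim x^2/(2\kappa\log\log x)$ and
\begin{equation}\label{a}
a(y)\sim\frac{2y}{\kappa\log\log y},\qquad\frac{da}{dy}=2(1-\nu y')\to0,\qquad y\to+\infty.
\end{equation}
The next lemma says that $y_s=y(B_s)$ is an accurate clock.

\begin{lemma}\label{clock}
Let $0<K_-<1<K_+$ satisfy $\kappa\II(K_\pm)>2$, and let $0<\eps<1$. As the starting point $y_0$ tends to $+\infty$,
\[
\PP_{y_0}\big((1-\eps)y_0+K_-s<y_s<(1+\eps)y_0+K_+s\ \text{ for all }s\ge0\big)\to1.
\]
\end{lemma}

\begin{proof}
Let $\varsigma$ be the first time at which one of the inequalities fails. We stop all processes at $\varsigma$, so that $y_s>0$. Fix $\kappa'<\kappa$ with $\kappa'\II(K_\pm)>2$, and a small $\gamma>0$.

The martingale $y_s-y_0-s$ has quadratic variation $2\int a(y_s)\,ds$, which is $o(y_0^2)$ up to time $y_0/\gamma$. Its modulus at time $\varsigma$ is at least $\eps y_0$. Hence $\PP_{y_0}(\varsigma\le y_0/\gamma)\to0$.

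Now let $T\ge y_0/\gamma$ and $N=\kappa'\log\log T$. For large $y_0$, \eqref{a} gives $a(y)\le2y/N+\sqrt T$ for all $y\ge0$. With $K=K_\pm$ and $0\le s\le T$ put
\[
\beta(s)=\frac N2\,\frac{K-1}{T+(K-1)s},\qquad
F_s=\exp\left(\beta(s)y_s-\int_0^s(\beta+\sqrt T\beta^2)\right).
\]
Since $\beta'+2\beta^2/N=0$, the process $F$ is a supermartingale. Moreover $F_0\le e^{C\gamma N}$ and $\sqrt T\int_0^T\beta^2\le1$.

Suppose that $\varsigma\in[(1-\gamma)T,T]$ and that the exit is through the side of slope $K$. Then $y_\varsigma=KT(1+O(\gamma))$, and so
\[
\log F_\varsigma\ge\frac N2\,[K-1-\log K-C\gamma]-1.
\]
If $\gamma$ is small enough, it follows that for some $\gamma'>0$,
\[
\PP_{y_0}\big((1-\gamma)T\le\varsigma\le T\big)\le C(\log T)^{-1-\gamma'}.
\]
The sum of these bounds over $T=(1-\gamma)^{-j}y_0/\gamma$, $j\ge1$, tends to zero as $y_0\to\infty$.
\end{proof}

At large scales the equation degenerates to the conservation law $\partial_tv=\partial_y\phi(v)$. We use the following classical facts about its entropy solutions \cite{Kr,Da}. Suppose that the initial datum has values in $J$, equals $u_+$ for $y<1-\eps$ and equals $u_-$ for $y>1+\eps$.
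\begin{itemize}
\item By comparison with shocks, $v=u_+$ to the left and $v=u_-$ to the right of the strip $|y+ct-1|\le\eps$.
\item There is $C_0=C_0(\phi,J)$ such that, for $t\ge C_0\eps$, $v$ is a single shock from $u_+$ to $u_-$ located at $y_*-ct$, where $|y_*-1|\le\eps$.\footnote{In the moving frame the flux $F$ is strictly convex and may be normalised by $F(u_\pm)=0$. By the Lax-Oleinik formula an intermediate value $v$ is carried by a characteristic that stays in the strip, so $t|F'(v)|\le2\eps$. Along it the primitive of the solution changes by $t[vF'(v)-F(v)]$, and this is $O(\eps)$. Since $|F|+|F'|$ has a positive minimum on $J$, it follows that $t=O(\eps)$.}
\end{itemize}

By \eqref{cond} we can choose $K_\pm$ as in Lemma \ref{clock}, and $0<\eta<(u_+-u_-)/2$, such that
\[
c_-:=K_+\phi'(u_+-\eta)<c<c_+:=K_-\phi'(u_-+\eta).
\]
Fix $0<\eps\le1/6$ with
\begin{equation}\label{epschoice}
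C_0\eps\le\frac1{4c},\qquad3\eps\le\frac{|c_\pm-c|}{4c}.
\end{equation}

Consider smooth solutions $u(y,t)$ to \eqref{filt} on $\R\times[0,\infty)$ that take values in $J$ and are non-increasing in $y$. We say that $u$ has a {\it front at} $(Y,t_1)$ if, for $0\le t\le t_1$,
\begin{align}
u&\ge u_+-\eta\quad\text{on the line }y=(1-\eps/2)Y+c_-(t_1-t),\label{left}\\
u&\le u_-+\eta\quad\text{on the line }y=(1+\eps/2)Y+c_+(t_1-t),\label{right}
\end{align}
and if at $t=0$ the values on these lines are exactly $u_+$ and $u_-$. By monotonicity the same holds to the left of the first line and to the right of the second.

\begin{lemma}\label{step}
There is $Y_0$ such that, if $u$ has a front at $(Y,t_1)$ with $Y\ge Y_0$, then it has a front at $(Y',t_1+Y/(2c))$ for some $Y'\in[Y/3,2Y/3]$.
\end{lemma}

\begin{proof}
Suppose this fails for a sequence of solutions with $Y\to\infty$. We first show that
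\begin{equation}\label{plateau}
u((1-\eps)Y,t_1)\to u_+,\qquad u((1+\eps)Y,t_1)\to u_-.
\end{equation}
Run the martingale \eqref{mart} from $((1-\eps)Y,t_1)$ until $\mathsf A_s=t_1$. By Lemma \ref{clock}, with probability tending to one, $y_s<(1-\eps/2)Y+K_+s$ for all $s$. As long as $(y_s,t_1-\mathsf A_s)$ is to the left of the line \eqref{left}, we have $\phi'(u)\le\phi'(u_+-\eta)$, and hence $K_+s\le c_-\mathsf A_s$. So on this event the line is never reached, and the process ends at $t=0$ at a point where $u=u_+$. This proves the first limit.

The second is symmetric. Starting from $(1+\eps)Y$, we have $y_s>(1+\eps/2)Y+K_-s$ for all $s$ with probability tending to one. To the right of the line \eqref{right} we have $K_-s\ge c_+\mathsf A_s$.

Next, $v(y,t)=u(Yy,t_1+Yt)$ solves
\[
\partial_tv=a_Y\,\partial_y^2\phi(v)+\partial_y\phi(v),\qquad a_Y(y)=a(Yy)/Y,
\]
and $a_Y\to0$ in $\mathscr C^1_{\rm loc}(0,\infty)$ by \eqref{a}. The functions $v$ are bounded and monotone in $y$. A subsequence therefore converges in $\mathscr C([0,1/(2c)];L^1_{\rm loc}(0,\infty))$ to an entropy solution of the conservation law. All characteristics move to the left, so no boundary condition at $y=0$ is involved. By \eqref{plateau} the two facts above apply to the limit. By monotonicity the convergence is uniform on compact sets near which the limit is constant.

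Put $Y'=(y_*-1/2)Y$. In the rescaled variables the two lines attached to $(Y',t_1+Y/(2c))$ are
\[
y=y_*-ct\pm\left[\frac\eps2\Big(y_*-\frac12\Big)+|c_\pm-c|\Big(\frac1{2c}-t\Big)\right].
\]
By \eqref{epschoice}, for $0\le t\le1/(4c)$ they lie at distance at least $\eps$ outside the strip. For $1/(4c)\le t\le1/(2c)$ they lie at a positive distance on either side of the single shock. So for large $Y$ the required inequalities hold on them after the original time $t_1$.

Before time $t_1$ the new lines are parallel to the old ones and lie outside them. The remaining conditions thus follow by monotonicity. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{general-sharp}$]
For large $j$ take a smooth non-increasing datum equal to $u_+$ for $y\le(1-\eps/2)j$ and to $u_-$ for $y\ge(1+\eps/2)j$. In the variable $x$ the equation is uniformly parabolic, and $\nu$ is bounded with all its derivatives. So there is a global smooth solution $u_j$, which by the maximum principle has values in $J$ and is non-increasing in $y$. It has a front at $(j,0)$. Repeated use of Lemma \ref{step} produces a front at some $(Y_j,t_j)$ with $Y_0/3\le Y_j<Y_0$ and $t_j\ge j/(2c)$.

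By interior estimates, along a subsequence $Y_j\to Y$ and $u_j(\cdot,t_j+\cdot)$ converges locally smoothly to an eternal solution $u$ with values in $J$. At the point $y=(1+\eps/2)Y$, \eqref{right} gives $u(y,0)\le u_-+\eta$. At the same point, \eqref{left} gives $u(y,t)\ge u_+-\eta$ for $t\le-\eps Y/c_-$. Hence $u$ is not stationary.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sharp}$]
Take $\phi(u)=u^p$ and $J=[\delta,1]$. As $\delta\searrow0$ we have $c=(1-\delta^p)/(1-\delta)\to1$. Therefore
\[
\II\big(c/\phi'(1)\big)\to\II(1/p)=2/\kappa_p,\qquad\II\big(c/\phi'(\delta)\big)\to\infty.
\]
If $\kappa>\kappa_p$, then \eqref{cond} holds for small $\delta$, and Theorem \ref{general-sharp} applies.
\end{proof}

\end{document}
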